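# Smooth duals of irreducible admissible mod $p$ representations of $p$-adic reductive groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a connected reductive group over a finite extension $F$ of $\mathbb Q_p$. In characteristic $p$ the contragredient of an admissible representation of $G$ has to be replaced by a sequence of higher smooth duals. We determine all of them, for every irreducible admissible representation of $G$, in terms of those of its supercuspidal support. We deduce a formula for the depth and a criterion for the Cohen–Macaulay property. We then show that, in contrast with $\mathrm{GL}_2(\mathbb Q_p)$, duality does not preserve supersingularity. For every $F\ne\mathbb Q_p$, some supersingular representation of $\mathrm{GL}_2(F)$ has a character in its first dual, and for $p\ge5$ that representation is not Cohen–Macaulay.

## I. Introduction

**I.1.** Let $F$ be a finite extension of $\mathbb Q_p$, let $G$ be the group of $F$-points of a connected reductive $F$-group, and let $C$ be an algebraically closed field of characteristic $p$. All representations are smooth, on $C$-vector spaces. Dimensions of groups are taken over $\mathbb Q_p$.

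For complex coefficients, the contragredient preserves irreducibility and supercuspidality. Over $C$, the contragredient of an infinite-dimensional irreducible admissible representation is zero. Kohlhaase [Ko] therefore introduced the **higher smooth duals**
$$S^i(V)=\varinjlim_H\ \mathrm{Ext}^i_H(V,C),$$
where $H$ runs through the compact open subgroups of $G$. Schneider and Sorensen [ScSo] gave the derived form of the theory.

If $V$ is admissible and non-zero, the set of $i$ with $S^i(V)\neq0$ is finite and non-empty. Its largest element is the Gelfand–Kirillov dimension $d(V)$, and we call its smallest element the **depth** of $V$. We say that $V$ is **Cohen–Macaulay** when the two agree.

**I.2.** Two problems arise at once: to compute the duals of the irreducible admissible representations, and to decide whether duality respects supersingularity.

Kohlhaase solved both for $\mathrm{GL}_2(\mathbb Q_p)$. There a supersingular representation is Cohen–Macaulay and its non-zero dual is supersingular. For general $G$ he computed the effect of parabolic induction and obtained partial results on special representations [Ko, §§4–5]. For $F$ unramified, Cohen–Macaulayness and self-duality have been proved for certain representations of $\mathrm{GL}_2(F)$ of global origin, and they are used there to prove irreducibility and finite length [HW], [BHHMS]. For a different derived functor, the left adjoint of parabolic induction, Heyer [He] has treated the generalized Steinberg representations.

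We reduce the first problem to the supersingular case, for all $G$ and all $p$. We answer the second in the negative.

**I.3.** Fix a minimal parabolic subgroup $B$ of $G$, with set of simple roots $\Delta$. For a parabolic subgroup $R=M_RN_R$ containing $B$, let $\Delta_R\subset\Delta$ be the set of simple roots of $M_R$. Put $n_R=\dim N_R$, and define a character of $M_R$ by
$$\delta_R(m)=\omega\big(\det\nolimits_{\mathbb Q_p}(\mathrm{Ad}\,m\mid \mathrm{Lie}\,N_R)\big),\qquad \omega(x)=x|x|_p \bmod p .$$

By [AHHV, Theorem 4], every irreducible admissible representation of $G$ has the form
$$I(P,\sigma,Q)=\mathrm{Ind}_{P(\sigma)}^G\big({}^e\sigma\otimes\mathrm{St}_Q^{P(\sigma)}\big).$$
Here $P=MN$ contains $B$, and $\sigma$ is a supersingular (in particular irreducible admissible) representation of $M$. The group $P(\sigma)$ is the largest parabolic subgroup to which $\sigma$ extends trivially on $N$, the extension is ${}^e\sigma$, and $P\subset Q\subset P(\sigma)$. We shall see that each $S^j(\sigma)$ also extends to $P(\sigma)$, and we write ${}^eS^j(\sigma)$ for the extension. For $Q\subset R$ put
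$$e(R)=n_R+|\Delta_R-\Delta_Q| .$$

**Theorem 1.** *The representation $S^i(I(P,\sigma,Q))$ has a finite filtration whose successive quotients are the representations*
$$\mathrm{Ind}_R^G\big({}^eS^{\,i-e(R)}(\sigma)\otimes\delta_R\big),\qquad Q\subset R\subset P(\sigma),$$
*each taken once. If $F\neq\mathbb Q_p$, it is their direct sum.*

For $F=\mathbb Q_p$ the filtration need not split (III.4).

**Theorem 2.** *Let $\pi=I(P,\sigma,Q)$.*

*(i) We have $d(\pi)=d(\sigma)+n_Q$ and $\mathrm{depth}\,\pi=\mathrm{depth}\,\sigma+n_{P(\sigma)}+|\Delta_{P(\sigma)}-\Delta_Q|$.*

*(ii) The representation $\pi$ is Cohen–Macaulay if and only if $\sigma$ is Cohen–Macaulay and each $\alpha\in\Delta_{P(\sigma)}-\Delta_Q$ has a one-dimensional root subgroup and is orthogonal to $\Delta_{P(\sigma)}-\{\alpha\}$.*

*(iii) All the $S^i(\pi)$ have finite length if and only if all the $S^j(\sigma)$ do.*

When $P=B$, the representation $\sigma$ is finite-dimensional and its only non-zero dual is its contragredient. So Theorem 1 is completely explicit for all constituents of principal series.

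**I.4.** One might hope that the supersingular input to these theorems always behaves as it does for $\mathrm{GL}_2(\mathbb Q_p)$. It does not.

**Theorem 3.** *Assume $F\neq\mathbb Q_p$, and let $G$ be $\mathrm{SL}_2(F)$ or $\mathrm{GL}_2(F)$. There is a supersingular representation $\pi$ of $G$ such that $S^1(\pi)$ contains a one-dimensional representation. If $p\ge5$, then $S^1(\pi)$ is finite-dimensional and $\pi$ is not Cohen–Macaulay.*

**Remark.** We do not compute the duals of a general supersingular representation, and we do not decide whether they always have finite length.

**I.5.** Chapter II collects the formal properties of duality. Chapter III treats the generalized Steinberg representations. We use their standard resolution, as in [ScSt] and [Or]. The point is to filter it by the ordered set of parabolic subgroups rather than by degree, so that all connecting maps vanish for a numerical reason. Chapter IV deduces Theorems 1 and 2. Chapter V, which depends only on Chapter II, proves Theorem 3. It uses Paškūnas's method of extending an action to an injective envelope [Pa], [BP].

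## II. Higher smooth duals

**II.1.** The formula of I.1 makes sense for any $p$-adic Lie group, and for a bounded complex in place of $V$. The $S^i$ form a contravariant cohomological functor and commute with restriction to open subgroups. We use the following results of [Ko, §§3–5], in which all representations are admissible.

(a) The representation $S^i(V)$ is admissible, of Gelfand–Kirillov dimension at most $i$. If $V$ is Cohen–Macaulay with $d(V)=d$, then so is $S^d(V)$. We have $d(V)=0$ exactly when $V$ is finite-dimensional.

(b) The representation $S^0(V)$ is the contragredient of $V$. It is zero if $V$ is irreducible and infinite-dimensional.

(c) The $S^i$ commute with inflation along a quotient map of $p$-adic Lie groups.

(d) For a parabolic subgroup $R\supset B$ of $G$ and a representation $\tau$ of $M_R$,
$$S^i(\mathrm{Ind}_R^G\tau)\simeq\mathrm{Ind}_R^G\big(S^{i-n_R}(\tau)\otimes\delta_R\big).$$

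In particular, the only non-zero dual of $\mathrm{Ind}_R^G1$ is $\mathrm{Ind}_R^G\delta_R$, in degree $n_R$.

**II.2.** We need Kohlhaase's Künneth formula for a group which is only locally a product.

**Lemma.** *Let $V,W$ be admissible representations of $G$. Assume that $G$ has a compact open subgroup $H_1\times H_2$ such that $H_2$ acts trivially on $V$ and $H_1$ acts trivially on $W$. Then the cup product is a $G$-isomorphism*
$$\bigoplus_{a+b=i}S^a(V)\otimes S^b(W)\ \xrightarrow{\ \sim\ }\ S^i(V\otimes W).$$

**Proof.** The cup product is $G$-equivariant, so only bijectivity is at issue. We may let $H_1$ and $H_2$ shrink through uniform pro-$p$ groups.

Choose a finite resolution $L_j$ of $C$ by finitely generated free right modules over $C[[H_j]]$. Its continuous dual is an injective resolution of the trivial representation of $H_j$. Hence $\mathrm{Ext}^*_{H_1}(V,C)$ is the linear dual of the homology of $L_1\otimes_{C[[H_1]]}V$, and it is finite-dimensional because $V$ is admissible. The same holds for $H_2$ and $W$.

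The completed tensor product of $L_1$ and $L_2$ resolves $C$ over $C[[H_1\times H_2]]$. The Künneth formula for complexes of vector spaces therefore shows that the product map
$$\mathrm{Ext}^*_{H_1}(V,C)\otimes\mathrm{Ext}^*_{H_2}(W,C)\to\mathrm{Ext}^*_{H_1\times H_2}(V\otimes W,C)$$
is bijective. Pass to the limit and apply II.1(c). $\square$

## III. Generalized Steinberg representations

**III.1.** Throughout this chapter $Q\supset B$ is fixed. Let $\mathcal P$ be the set of parabolic subgroups containing $Q$, ordered by inclusion. Recall that $\mathrm{St}_Q^G$ is the quotient of $\mathrm{Ind}_Q^G1$ by the sum of the $\mathrm{Ind}_R^G1$ with $R\supsetneq Q$.

Put $a(R)=|\Delta_R-\Delta_Q|$. Let $K$ be the complex $\bigoplus_{R\in\mathcal P}\mathrm{Ind}_R^G1$, with the term of index $R$ in degree $-a(R)$. Its differential is the alternating sum of the inclusions, with signs determined by a total order on $\Delta$.

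The following lemma is well known (see [ScSt], [Or]). We include a proof valid in characteristic $p$, using the filtration by supports of [AHHV, V.7 and V.10].

**Lemma.** *The complex $K$ is a resolution of $\mathrm{St}_Q^G$.*

**Proof.** We must prove exactness in negative degrees. Give the relative Weyl group $W_0$ its Bruhat order. For $w\in W_0$ put $\Delta_w=\{\alpha\in\Delta: w^{-1}(\alpha)>0\}$.

If $A$ is an upper set in $W_0$, then $BAB$ is open in $G$. Let $X_{R,A}$ be the space of functions in $\mathrm{Ind}_R^G1$ supported in $BAB$. Take $w$ minimal in $A$ and put $A'=A-\{w\}$. Restriction to $BwB$ gives an injection
$$X_{R,A}/X_{R,A'}\hookrightarrow C_c^\infty(B\backslash BwB).$$

Suppose that some $\alpha\in\Delta_R$ is not in $\Delta_w$. Then $s_\alpha w<w$, so $s_\alpha w\notin A$. A function in $X_{R,A}$ vanishes on $Bs_\alpha wB$, hence on $Rs_\alpha wB$, which contains $BwB$. So the left-hand side is zero.

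Suppose instead that $\Delta_R\subset\Delta_w$. Then $w$ is the minimal element of $W_Rw$, where $W_R$ is the Weyl group of $M_R$. The projection onto minimal coset representatives preserves the Bruhat order. So the open set $O=\bigcup_{v\ge w}BvB$ is stable under left multiplication by $R$, and it contains $RwB$ as a closed subset. Every element of $C_c^\infty(R\backslash RwB)$ thus extends to an element of $C_c^\infty(R\backslash O)\subset X_{R,A}$. Since $B\backslash BwB\to R\backslash RwB$ is a homeomorphism, the injection is bijective in this case.

A maximal chain of upper sets now filters $K$. The quotient attached to $w$ is the tensor product of $C_c^\infty(B\backslash BwB)$ with the Koszul-type complex whose basis is the set of $J$ with $\Delta_Q\subset J\subset\Delta_w$. That complex is acyclic, unless $\Delta_w=\Delta_Q$, in which case it is concentrated in degree $0$. $\square$

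**III.2.** Recall that $e(R)=n_R+a(R)$.

**Lemma.** *If $R\subset R'$ in $\mathcal P$, then $e(R')\le e(R)$. Equality holds if and only if each $\alpha\in\Delta_{R'}-\Delta_R$ has a one-dimensional root subgroup and is orthogonal to $\Delta_{R'}-\{\alpha\}$.*

**Proof.** We have
$$e(R)-e(R')=\dim(N_R\cap M_{R'})-|\Delta_{R'}-\Delta_R|.$$
The Lie algebra of $N_R\cap M_{R'}$ is the sum of the root spaces of those positive roots of $M_{R'}$ which involve some $\alpha\in\Delta_{R'}-\Delta_R$. These roots include the $\alpha$ themselves, which gives the inequality.

Equality means that there are no other such roots and that the root spaces of the $\alpha$ are one-dimensional. For distinct simple roots $\alpha$ and $\beta$, the sum $\alpha+\beta$ is a root unless they are orthogonal. The criterion follows. $\square$

If $F\ne\mathbb Q_p$, every root subgroup has dimension at least $2$, so the inequality is strict for $R\subsetneq R'$.

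**III.3.** For an upper set $\mathcal U\subset\mathcal P$, the terms of $K$ indexed by $\mathcal U$ form a quotient complex $K_{\mathcal U}$. If $R$ is minimal in $\mathcal U$, there is an exact sequence of complexes
$$0\to(\mathrm{Ind}_R^G1)[a(R)]\to K_{\mathcal U}\to K_{\mathcal U-\{R\}}\to0 .$$
Let $T_R^i$ be the $i$-th dual of the first term. By II.1(d), $T_R^i$ is $\mathrm{Ind}_R^G\delta_R$ for $i=e(R)$, and is zero otherwise.

**Proposition.** *For all such $\mathcal U$ and $R$, and for all $i$, the sequence*
$$0\to S^i(K_{\mathcal U-\{R\}})\to S^i(K_{\mathcal U})\to T_R^i\to0$$
*is exact. It splits if $F\neq\mathbb Q_p$.*

**Proof.** By the long exact sequence, it is enough to show that $S^i(K_{\mathcal U})\to T_R^i$ is surjective for $i=e(R)$, and that it has a section if $F\ne\mathbb Q_p$.

Let $\mathcal V=\{R'\in\mathcal P:R'\supset R\}$. It is an upper set contained in $\mathcal U$. The quotient map $K_{\mathcal U}\to K_{\mathcal V}$ is the identity on the term of index $R$. Hence the map $S^i(K_{\mathcal V})\to T_R^i$ factors through $S^i(K_{\mathcal U})$, and we may assume $\mathcal U=\mathcal V$.

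The complex $K_{\mathcal V-\{R\}}$ is a successive extension of the complexes $(\mathrm{Ind}_{R'}^G1)[a(R')]$ with $R'\supsetneq R$. By III.2 their duals vanish in degrees greater than $e(R)$. So $S^{e(R)+1}(K_{\mathcal V-\{R\}})=0$, which gives surjectivity.

If $F\neq\mathbb Q_p$, those duals vanish in degree $e(R)$ as well. Then $S^{e(R)}(K_{\mathcal V})\to T_R^{e(R)}$ is an isomorphism, which gives the section. $\square$

Removing the elements of $\mathcal P$ one at a time, and using III.1, we obtain:

**Corollary.** *The representation $S^i(\mathrm{St}_Q^G)$ has a filtration with successive quotients $\mathrm{Ind}_R^G\delta_R$, one for each $R\supset Q$ with $e(R)=i$. If $F\ne\mathbb Q_p$, it is their direct sum.*

**III.4.** The next result describes the extensions between adjacent terms when $F=\mathbb Q_p$.

**Proposition.** *Let $R\subset R'$ in $\mathcal P$ satisfy $|\Delta_{R'}-\Delta_R|=1$ and $e(R)=e(R')=i$. Then $S^i(\mathrm{St}_Q^G)$ has a subquotient which is a non-split extension of $\mathrm{Ind}_R^G\delta_R$ by $\mathrm{Ind}_{R'}^G\delta_{R'}$.*

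**Proof.** Put $L=M_{R'}$ and $\tau=\mathrm{St}_{R\cap L}^L$, and let $\mathcal V$ be as in III.3. The kernel of $K_{\mathcal V}\to K_{\mathcal V-\{R,R'\}}$ is quasi-isomorphic to $(\mathrm{Ind}_{R'}^G\tau)[a(R)]$. By III.3 Proposition, its $i$-th dual is a subquotient of $S^i(\mathrm{St}_Q^G)$. Since $n_R=n_{R'}+1$, that dual is $\mathrm{Ind}_{R'}^G(S^1(\tau)\otimes\delta_{R'})$.

Apply III.3 to $L$. It shows that $\tau$ is Cohen–Macaulay with $d(\tau)=1$, and gives an exact sequence
$$0\to1\to S^1(\tau)\to\mathrm{Ind}_{R\cap L}^L\delta_{R\cap L}\to0 .$$
This sequence does not split, because $S^0(S^1(\tau))=0$ by II.1(a). It remains non-split after twisting and inducing, since parabolic induction is fully faithful [Vi]. $\square$

**III.5. Examples.** 1) For $G=\mathrm{GL}_2(F)$ with $F\ne\mathbb Q_p$, the Steinberg representation has exactly two non-zero duals. They are the trivial character, in degree $1$, and $\mathrm{Ind}_B^G\delta_B$, in degree $[F:\mathbb Q_p]$.

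2) For $G=\mathrm{GL}_n(\mathbb Q_p)$, the Steinberg representation has depth $n-1$ and Gelfand–Kirillov dimension $n(n-1)/2$. The terms of its top dual are indexed by the sets of pairwise orthogonal simple roots. Their number is $2,3,5,8,\dots$ for $n=2,3,4,5,\dots$.

## IV. Irreducible admissible representations

**IV.1.** Let $(P,\sigma,Q)$ be as in I.3. Let $L$ be the Levi component of $P(\sigma)$ containing $M$, and put $J=\Delta_{P(\sigma)}-\Delta_P$. Let $L_2$ be the subgroup of $L$ generated by the root subgroups of the roots in $\pm J$.

By [AHHV, II.7 and III.17], the following facts hold:

- the set $J$ is orthogonal to $\Delta_P$;
- the group $L_2$ is normal in $L$, and $L/L_2\simeq M/(M\cap L_2)$;
- the representations $\sigma$ and ${}^e\sigma$ are inflated from one and the same representation of that quotient.

Since $F$ has characteristic $0$, the group $L_2$ is open in the group of $F$-points of the product of the almost simple factors of $L$ belonging to $J$. In particular it is closed in $L$.

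Apply II.1(c) to the two inflations. We find that $S^j(\sigma)$ extends to $L$, trivially on $L_2$, and that this extension is
$${}^eS^j(\sigma)=S^j({}^e\sigma).$$

**Lemma.** *There is an isomorphism of representations of $L$*
$$S^i\big({}^e\sigma\otimes\mathrm{St}_{Q\cap L}^L\big)\simeq\bigoplus_{a+b=i}{}^eS^a(\sigma)\otimes S^b(\mathrm{St}_{Q\cap L}^L).$$

**Proof.** Let $L_1$ be the group of $F$-points of the product of the connected centre of $L$ and its remaining almost simple factors. It is normal in $L$ and contained in $M$, so it acts trivially on $\mathrm{St}_{Q\cap L}^L$.

The groups $L_1$ and $L_2$ commute, and the Lie algebra of $L$ is the direct sum of theirs. Small compact open subgroups $H_j\subset L_j$ therefore satisfy the hypothesis of II.2. $\square$

**IV.2. Proof of Theorem 1.** By II.1(d),
$$S^i(I(P,\sigma,Q))\simeq\mathrm{Ind}_{P(\sigma)}^G\Big(S^{\,i-n_{P(\sigma)}}\big({}^e\sigma\otimes\mathrm{St}_{Q\cap L}^L\big)\otimes\delta_{P(\sigma)}\Big).$$
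Insert IV.1 Lemma, and then III.3 Corollary for $L$. For $Q\subset R\subset P(\sigma)$ we have
$$n_R=n_{P(\sigma)}+n_{R\cap L},\qquad \delta_R=\delta_{P(\sigma)}\,\delta_{R\cap L},$$
and
$${}^eS^a(\sigma)\otimes\mathrm{Ind}_{R\cap L}^L\delta_{R\cap L}\simeq\mathrm{Ind}_{R\cap L}^L\big({}^eS^a(\sigma)\otimes\delta_{R\cap L}\big).$$
Exactness and transitivity of parabolic induction give the theorem. $\square$

**IV.3. Proof of Theorem 2.** By Theorem 1, $S^i(\pi)\neq0$ exactly when $i=j+e(R)$ for some $j$ with $S^j(\sigma)\ne0$ and some $R$ with $Q\subset R\subset P(\sigma)$. By III.2, $e(R)$ is largest at $R=Q$ and smallest at $R=P(\sigma)$. This proves (i).

It follows that
$$d(\pi)-\mathrm{depth}\,\pi=\big(d(\sigma)-\mathrm{depth}\,\sigma\big)+\big(e(Q)-e(P(\sigma))\big).$$
Both summands are non-negative, and III.2 says when the second is zero. This proves (ii).

Finally, parabolic induction is exact and faithful, and it sends irreducible admissible representations to representations of finite length [AHHV, I.4]. With Theorem 1 this proves (iii). $\square$

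## V. Supersingular representations

**V.1.** We now assume $F\ne\mathbb Q_p$. Until V.4 we take $G=\mathrm{SL}_2(F)$.

Let $\mathcal O$ be the ring of integers of $F$, let $\varpi$ be a uniformizer, and put $\Pi=\begin{pmatrix}0&1\\ \varpi&0\end{pmatrix}$. Set
$$K_0=\mathrm{SL}_2(\mathcal O),\qquad K_1=\Pi K_0\Pi^{-1},\qquad I=K_0\cap K_1 .$$
Then $G$ is the amalgam of $K_0$ and $K_1$ along $I$ [Se, II.1.4]. Let $I(1)$ be the pro-$p$ radical of $I$. Conjugation by $\Pi$ preserves $I$, and acts by inversion on the cyclic group $I/I(1)$, whose order is prime to $p$.

**Proposition.** *There is an admissible representation $\Omega$ of $G$ with the following properties.*

*(i) The space $\Omega^I$ is a line, it is fixed by $G$, and it is not all of $\Omega$.*

*(ii) Every non-zero subrepresentation of $\Omega$ contains that line.*

**Proof.** Let $\Omega_0$ be an injective envelope of the trivial representation of $K_0$. It is a direct summand of $C^\infty(K_0,C)$, hence admissible. It is not one-dimensional, since the trivial representation is not injective.

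For a character $\chi$ of $I/I(1)$, the multiplicity of $\chi$ in $\Omega_0^{I(1)}$ is
$$\dim\mathrm{Hom}_{K_0}(\mathrm{Ind}_I^{K_0}\chi,\Omega_0).$$
This equals the number of trivial Jordan–Hölder factors of $\mathrm{Ind}_I^{K_0}\chi$. It is the same for $\chi$ and $\chi^{-1}$, because the two induced representations are dual to each other. For $\chi=1$ it equals $1$, because $\mathrm{Ind}_I^{K_0}1$ is the sum of the trivial representation and the finite Steinberg representation.

Let $\Omega_1$ be the representation of $K_1$ obtained from $\Omega_0$ by conjugation by $\Pi$. The restrictions of $\Omega_0$ and $\Omega_1$ to the open subgroup $I$ are injective. Their socles are their $I(1)$-invariants, and we have just seen that those are isomorphic. So $\Omega_0|_I\simeq\Omega_1|_I$.

Any choice of such an isomorphism gives a representation $\Omega$ of the amalgam $G$ which restricts to $\Omega_j$ on $K_j$. It is smooth and admissible because $K_0$ is open. The line $\Omega^I$ contains both the $K_0$-fixed line and the $K_1$-fixed line, so it is fixed by $G$. It is the $K_0$-socle of $\Omega$, which gives (ii). $\square$

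**V.2.** Since $F$ has characteristic $0$, the quotient $\Omega/\Omega^I$ is admissible. Being non-zero, it has an irreducible subrepresentation $\pi$. Let $E\subset\Omega$ be the inverse image of $\pi$. By V.1(ii), the sequence
$$0\to1\to E\to\pi\to0\tag{V.2.1}$$
does not split.

**Lemma.** *Let $0\to1\to E'\to V\to0$ be an exact sequence of admissible representations of $G$, with $S^0(V)=0$. If it does not split, the connecting map $1=S^0(1)\to S^1(V)$ is injective.*

**Proof.** Otherwise that map is zero, and $S^0(E')\to S^0(1)$ is an isomorphism of representations of $G$. Then $E'$ carries a $G$-invariant linear form which is non-zero on the given line. Its kernel splits the sequence. $\square$

**Proposition.** *The representation $\pi$ is supersingular.*

**Proof.** By [AHHV, VI.5 and Theorem 5], an irreducible admissible representation of $G$ which is not supersingular is one of the following: the trivial representation, the Steinberg representation $(\mathrm{Ind}_B^G1)/1$, or a principal series $\mathrm{Ind}_B^G\chi$ with $\chi\neq1$. All those principal series are irreducible.

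The representation $\pi$ is not trivial. Indeed $G$ is perfect, so it has no non-split self-extension of the trivial representation.

In the other two cases there is a surjection $V=\mathrm{Ind}_B^G\chi\to\pi$ for some $\chi$. Since $n_B=[F:\mathbb Q_p]\ge2$, II.1(d) gives $S^0(V)=S^1(V)=0$. By the lemma, the pull-back of (V.2.1) to $V$ splits. So the surjection lifts to a map $V\to E$.

The image of that map contains $\Omega^I$ by V.1(ii), and surjects onto $\pi$. It is therefore all of $E$. Hence $V$ is reducible, so that $\chi=1$ and $E\simeq\mathrm{Ind}_B^G1$. But then $E^I$ has dimension $2$, which contradicts V.1(i). $\square$

**V.3. Proof of Theorem 3 for $\mathrm{SL}_2(F)$.** The supersingular representation $\pi$ is infinite-dimensional, so $S^0(\pi)=0$ by II.1(b). Applying V.2 Lemma to (V.2.1), we see that $S^1(\pi)$ contains the trivial representation. In particular $\pi$ has depth $1$.

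Now let $p\ge5$. We use the following case of a theorem of Timmins [Ti]: if $F\ne\mathbb Q_p$ and $H$ is a compact open subgroup of $\mathrm{SL}_2(F)$, then no finitely generated $C[[H]]$-module has canonical dimension $1$. Equivalently, no admissible representation $V$ of $G$ has $d(V)=1$.

As $\pi$ is infinite-dimensional, we get $d(\pi)\ge2$. So $\pi$ is not Cohen–Macaulay. On the other hand $d(S^1(\pi))\le1$ by II.1(a). Hence $d(S^1(\pi))=0$, and $S^1(\pi)$ is finite-dimensional. $\square$

**V.4. Proof of Theorem 3 for $\mathrm{GL}_2(F)$.** Put $\tilde G=\mathrm{GL}_2(F)$, with centre $Z$.

The element $-1$ of $G$ acts trivially on $\pi$. For $p=2$ this holds for every irreducible representation, and for odd $p$ it holds because (V.2.1) does not split. So we can extend $\pi$ to $ZG$, trivially on $Z$.

The subgroup $ZG$ is open, normal and of finite index in $\tilde G$. Let $\tilde\pi$ be an irreducible quotient of the representation induced from $\pi$ to $\tilde G$. It is admissible. Its restriction to $G$ is a finite direct sum of $\tilde G$-conjugates of $\pi$, and $\pi$ is among them.

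A principal series of $\tilde G$ restricts to a principal series of $G$. So $\tilde\pi$ is not a subquotient of a principal series, and it is supersingular by [AHHV, Theorem 5].

The image of $G$ is open in $\tilde G/Z$. By II.1(c), $Z$ acts trivially on $S^i(\tilde\pi)$, and
$$S^i(\tilde\pi)|_G\simeq S^i(\tilde\pi|_G).$$
The assertions for $p\ge5$ therefore follow from V.3.

For any $p$, the space $S^1(\tilde\pi)^G$ is non-zero by V.3. It is finite-dimensional, because $S^1(\tilde\pi)$ is admissible and $ZG$ is open. The abelian group $\tilde G/G$ acts on it, so it contains a character of $\tilde G$. $\square$
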